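# Near-Optimal Distributed Maximum Flow by Hashing and Contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Ghaffari, Karrenbauer, Kuhn, Lenzen, and Patt-Shamir that a $(1+\varepsilon)$-approximate maximum flow in an undirected weighted network can be computed in $(D+\sqrt n)\cdot n^{o(1)}\varepsilon^{-3}$ rounds of the CONGEST model. The network has $n$ nodes and diameter $D$. As in the original proof, the main task is to build a congestion approximator. Ours comes from one operation, which smooths random noise by local averaging and cuts the edges whose endpoints round to different integers. We use this operation

1. to choose clusters for contraction, and
2. to choose edges that are lengthened before the clusters are chosen again.

The analysis rests on one entropy inequality and a harmonic sum. It needs no sparsifiers, low-stretch trees, $j$-trees, cut-matching games, or fast Laplacian solvers.

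## 1 Introduction

A network can compute a maximum flow by sending its whole topology to one node, but this may take a quadratic number of rounds. Ghaffari, Karrenbauer, Kuhn, Lenzen, and Patt-Shamir [7] showed that in undirected networks, $(D+\sqrt n)\cdot n^{o(1)}\varepsilon^{-3}$ rounds suffice for a $(1+\varepsilon)$-approximation. We give an elementary proof of their theorem, in the following slightly stronger form.

**Theorem 1.1.** *For every $\varepsilon\in(0,1]$, there is a CONGEST algorithm that, with high probability, finds a $(1+\varepsilon)$-approximate maximum $s$-$t$ flow in an undirected weighted network within*
$$(D+\sqrt n)\cdot 2^{O(\sqrt{\log n\log\log n})}\cdot\varepsilon^{-2}$$
*rounds.*

By the $\tilde\Omega(D+\sqrt n)$ lower bound of Das Sarma et al. [4], this is optimal for constant $\varepsilon$ up to a factor $n^{o(1)}$. Besides elementary inequalities, we take three textbook facts for granted: the max-flow min-cut theorem, the stability of the Cauchy distribution, and pipelining on a breadth-first search (BFS) tree. Each is stated where it is used.

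### 1.1 Model and Problem

**Model.** The setting is that of [7]. The network is a connected simple graph $G=(V,E)$ with $n$ nodes, hop diameter $D$, and positive integer capacities $c_e\le\operatorname{poly}(n)$. Nodes have distinct $O(\log n)$-bit identifiers and private random bits, and they start out knowing only their own edges and capacities. In one synchronous round, each edge carries $O(\log n)$ bits. *With high probability* (w.h.p.) means with failure probability at most $n^{-\kappa}$, for any constant $\kappa$ fixed in advance. The notation $\tilde O$ hides factors polylogarithmic in $n$.

**Problem.** Orient the edges arbitrarily. A *flow* is a vector $f\in\mathbb R^E$, and $(Bf)(v)$ denotes its net inflow at $v$. Its *congestion* is $\max_e|f_e|/c_e$. It is a *feasible $s$-$t$ flow of value $\sigma$* if its congestion is at most $1$ and $Bf=\sigma(\mathbf 1_t-\mathbf 1_s)$. Let $\sigma^*$ be the maximum value. We must find a feasible $s$-$t$ flow of value at least $\sigma^*/(1+\varepsilon)$, with $f_e$ known to both endpoints of $e$.

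### 1.2 Related Work

Sherman [25] and Kelner et al. [14] approximated undirected maximum flow in almost linear sequential time. Sherman's algorithm uses a congestion approximator built from Madry's $j$-trees [19], which extend Räcke's tree distributions [22]. The proof in [7] carries this whole construction over to CONGEST. It implements spanner-based sparsifiers, low-stretch spanning trees, the computation of tree loads, and a modified $j$-tree construction. It relies on earlier papers for the guarantees of the sparsifiers, the trees, the distribution, and the gradient descent.

Approximators of polylogarithmic quality are known in the sequential setting [17, 21, 23, 26] and in the PRAM model [1, 11]. They rest on cut-matching games with flow subroutines. The closest in structure to ours is the expander hierarchy of Goranci, Räcke, Saranurak, and Tan [10], which repeatedly contracts the parts of a boundary-linked expander decomposition. Haeupler, Räcke, and Ghaffari [13] developed hop-constrained hierarchies with distributed applications. We keep the idea of repeated contraction. However, we ask each step to preserve only one fixed cut, unknown to the algorithm, and this is much easier to achieve.

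The closest work on the analytic side concerns electrical routing. Goranci et al. [8] combine edge reweighting, Cauchy sketches, and the localization of electrical flows [12, 24] into an oblivious routing made of about $\sqrt{|E|}$ electrical routings. A single electrical routing also suffices, by a nonconstructive argument [9]. Evaluating such routings requires solving general Laplacian systems, which in CONGEST is a substantial task of its own [6]. Our linear systems are solved by plain averaging.

Several ingredients below are borrowed, although we prove what we need of them.

- Clustering by PageRank vectors is due to Andersen, Chung, and Lang [2], and the hash function to Datar et al. [5].
- Lemma 5.1 is a PageRank version of a known entropy estimate for random walks (see [3]). It plays the role that localization plays in [8].
- Lengthening overloaded edges and then sampling one iteration follows [19, 22].
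- The squaring argument in Lemma 3.3 is from [7, Lemma 3.3].
- Section 4 is the standard technique of Kutten and Peleg [15], also used in [7].
- Section 7 is Sherman's method in multiplicative-weights form, as in [16, 18]. In particular, the dependence $\varepsilon^{-2}$ is not a new idea.

What is new, to our knowledge, is the contraction procedure of Section 6 and its analysis.

### 1.3 Organization of this Article

Section 2 recalls congestion approximators and fixes parameters. Section 3 states the guarantee of one contraction step and derives an approximator from it. Section 4 provides the communication primitive. Sections 5 and 6 construct the contraction step, and Section 7 computes the flow.

## 2 Overview of the Centralized Framework

**Demands and Cuts.** For a vector $x$ and a set $S$ of indices, $x(S)$ is the sum of the entries in $S$. For a vector $x$ on vertices and an edge $e=(u,v)$, let $\nabla_e x=x(v)-x(u)$. Thus $\langle x,Bf\rangle=\sum_e f_e\nabla_e x$. The set of edges with exactly one endpoint in $S$ is $\partial S$.

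A *demand* is a vector $b\in\mathbb R^V$ with $b(V)=0$. Let $\operatorname{opt}(b)$ be the least congestion of a flow $f$ with $Bf=b$. The max-flow min-cut theorem says that
$$\operatorname{opt}(b)=\max_{\emptyset\ne S\subsetneq V}\frac{|b(S)|}{c(\partial S)}.\tag{1}$$

**Congestion Approximators.** For a family $\mathcal C$ of nonempty proper subsets of $V$, put
$$\|b\|_{\mathcal C}=\max_{C\in\mathcal C}\frac{|b(C)|}{c(\partial C)}.$$
The family is an *$\alpha$-congestion approximator* if $\operatorname{opt}(b)\le\alpha\|b\|_{\mathcal C}$ for all demands $b$. Given such a family of polynomial size, Sherman's method finds an approximate maximum flow in $\tilde O(\alpha^2\varepsilon^{-2})$ iterations. The only nonlocal work in an iteration is to sum a vector over each set of $\mathcal C$. We therefore want $\mathcal C$ to consist of a few partitions of $V$ into connected sets.

**Parameters.** Throughout, let
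$$U=c(E),\qquad \lambda=\lceil5\ln U\rceil,\qquad k=\big\lceil\exp\sqrt{\lambda\ln\lambda}\,\big\rceil,\qquad L=\big\lceil\sqrt{\lambda/\ln\lambda}\,\big\rceil .$$
The nodes build a BFS tree of $G$ and learn these values and $n$ in $O(D)$ rounds. Since $n-1\le U\le\operatorname{poly}(n)$, we have $\lambda=\Theta(\log n)$, $k=2^{O(\sqrt{\log n\log\log n})}$, and $\lambda^L=k^{O(1)}$. A network of constant size can be collected at one node, so we assume that $n$ is large. Then
$$k\ge\lambda^8,\qquad 2k^2U\le\exp(\lambda),\qquad 2^\lambda\ge\max\{U,\lambda n^2\},\qquad k^{L/2}>U.\tag{2}$$

## 3 Distributed Algorithm: Contribution and Key Ideas

A *cluster graph* $H=(V_H,E_H)$ is obtained by partitioning $V$ into connected sets, called *clusters*, and contracting each of them. Loops are deleted and parallel edges are kept, so $E_H\subseteq E$. We identify a set of vertices of $H$ with the union of its clusters. For $F\subseteq E_H$, let $\deg_F(v)$ be the total capacity of the edges of $F$ at $v$, and let $\deg_H=\deg_{E_H}$. A cluster $C$ thus has degree $c(\partial C)$.

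The approximator is built in three steps.

**1. Contracting While Preserving One Cut.** The following theorem is the core of the paper. It is proved in Section 6.

**Theorem 3.1.** *There is a randomized procedure* Contract *that turns a cluster graph $H$ into a coarser cluster graph $H'$ and can be carried out w.h.p. in $\tilde O(k^4(D+\sqrt n))$ rounds. For every fixed $S\subseteq V_H$, the following hold with probability $1-O(1/\lambda)$:*

*(a) $c(E_{H'})\le c(E_H)/\sqrt k$;*

*(b) some union $S'$ of clusters of $H'$ satisfies*
$$\deg_H(S\triangle S')\le 8k^2\,c(\partial S)\qquad\text{and}\qquad c(\partial S')\le\lambda^7c(\partial S).$$

The procedure knows neither $S$ nor $S'$. When it is iterated, only the factor $\lambda^7$ compounds, which is why the larger factor $8k^2$ is harmless.

**2. Iterating the Contraction.** Let $H_0=G$ and $H_{j+1}=\mathrm{Contract}(H_j)$ for $0\le j<L$. The resulting *hierarchy* is the family of all clusters of $H_0,\dots,H_{L-1}$ other than $V$. It has at most $nL$ members. Put $\gamma=8k^2L\lambda^{7L}=k^{O(1)}$. We say that a family $\mathcal C$ *controls* a set $S$ if
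$$|b(S)|\le\gamma\,c(\partial S)\,\|b\|_{\mathcal C}\quad\text{for all demands } b.$$

**Lemma 3.2.** *For each fixed $S\subseteq V$, a random hierarchy $\mathcal C$ controls $S$ with probability at least $1/2$.*

*Proof.* Let $S_0=S$. Conditioned on the first $j$ calls of Contract, apply Theorem 3.1 to $H_j$ and $S_j$, and call the resulting set $S_{j+1}$. All $L$ applications succeed with probability $1-O(L/\lambda)\ge1/2$.

In that case $c(E_{H_L})\le U/k^{L/2}<1$, so $H_L$ is a single vertex. Hence $S_L\in\{\emptyset,V\}$, and $b(S_L)=0$ for every demand $b$. The set $S_{j+1}$ arises from $S_j$ by adding and removing clusters $C$ of $H_j$, each of which satisfies $|b(C)|\le\deg_{H_j}(C)\|b\|_{\mathcal C}$. Therefore
$$|b(S)|\le\|b\|_{\mathcal C}\sum_{j<L}\deg_{H_j}(S_j\triangle S_{j+1})\le\|b\|_{\mathcal C}\sum_{j<L}8k^2\lambda^{7j}c(\partial S)\le\gamma\,c(\partial S)\|b\|_{\mathcal C}.\qquad\square$$

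**3. From One Cut to All Cuts.** A union bound over all cuts would need $n$ hierarchies. As in [7], we use such a large family only in the analysis, at the price of squaring $\gamma$.

**Lemma 3.3.** *W.h.p., the union $\mathcal C$ of $O(\log n)$ independent hierarchies is a $\gamma^2$-congestion approximator.*

*Proof.* The union of $n$ independent hierarchies fails to control a given set with probability at most $2^{-n}$, and $V$ has fewer than $2^n$ nonempty proper subsets. So there exists a family $\mathcal C^*$ of at most $n^2L$ sets that controls all of them. Fix one. By (1), $\operatorname{opt}(b)\le\gamma\|b\|_{\mathcal C^*}$ for all demands $b$.

By Lemma 3.2 and a union bound, w.h.p. $\mathcal C$ controls every member of $\mathcal C^*$. Then $\|b\|_{\mathcal C^*}\le\gamma\|b\|_{\mathcal C}$ for all demands $b$. $\square$

## 4 Cluster Graphs

We store a cluster graph by letting each node know which of its edges belong to $E_H$. In an *aggregation*, each node holds a number of $\operatorname{polylog}(n)$ bits and learns the sum, or the minimum, of the numbers in its cluster.

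We use standard pipelining [20]: if the nodes hold values labeled with at most $K$ distinct keys in total, then the sum or minimum for every key can be computed and broadcast on the BFS tree in $\tilde O(D+K)$ rounds.

**Lemma 4.1.** *In any cluster graph, the clusters can elect leaders w.h.p. in $\tilde O(D+\sqrt n)$ rounds. After that, an aggregation takes $\tilde O(D+\sqrt n)$ rounds.*

*Proof.* Suppose first that every node knows its leader. Each leader grows a BFS tree of depth at most $\lceil\sqrt n\rceil$ inside its cluster and checks by a convergecast whether the tree spans the cluster. If it does, the cluster aggregates on this tree. Each remaining cluster has more than $\sqrt n$ nodes, so there are at most $\sqrt n$ of them. They use pipelining, with their leaders' identifiers as keys.

To elect leaders, split each cluster into singleton fragments and merge these in phases. In a phase, every fragment's leader flips a coin. A tails fragment that is adjacent to heads fragments of its own cluster joins the one with the smallest leader identifier. This takes $O(1)$ aggregations over fragments, which already have leaders. A fragment that is not yet a whole cluster joins another with probability at least $1/4$. The expected number of such fragments thus shrinks by a factor $3/4$ per phase, and $O(\log n)$ phases suffice w.h.p. $\square$

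From now on, the random choices of a vertex of $H$ are made by its leader. A sum over the edges at each vertex of $H$ costs one exchange across $E_H$ and one aggregation.

## 5 Distributed Construction of Random Cuts

In this section, $H$ is a cluster graph with at least two vertices, and each edge has an integer *length* $\ell_e\in[1,k^2]$ known to its endpoints. Define edge weights and vertex masses by
$$w_e=\frac{k\,c_e}{\ell_e},\qquad\mu_v=\frac1k\sum_{e\ni v}c_e\ell_e .$$

### 5.1 PageRank Vectors

Let $A$ be $\operatorname{diag}(\mu)$ plus the Laplacian with weights $w$. This is the symmetric positive definite matrix with
$$\langle y,Ax\rangle=\sum_v\mu_v\,x(v)y(v)+\sum_e w_e\,\nabla_ex\,\nabla_ey .$$
The solution of $Ax=h$ is the fixed point of the averaging step
$$x(v)\ \leftarrow\ \frac{h(v)+\sum_{e=\{u,v\}}w_e\,x(u)}{\mu_v+\sum_{e\ni v}w_e}\qquad\text{for all }v\text{ simultaneously}.\tag{3}$$
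Since $\sum_{e\ni v}w_e\le k^2\mu_v$, this step shrinks distances in the maximum norm by a factor $1-1/(k^2+1)$.

For $z\in V_H$, let
$$g_z=A^{-1}\mathbf 1_z,\qquad p_z(v)=\mu_v\,g_z(v).$$
By symmetry, $g_z(v)=g_v(z)$. All entries of $g_z$ are positive: for $h=\mathbf 1_z$, the iterates of (3) started at $0$ are nondecreasing, and they become positive everywhere because $H$ is connected. Taking the inner product of $Ag_z=\mathbf 1_z$ with any vector $y$ gives
$$y(z)=\sum_vp_z(v)\,y(v)+\sum_ew_e\,\nabla_eg_z\,\nabla_ey .\tag{4}$$

We use (4) for three choices of $y$. The first, $y\equiv1$, shows that $p_z$ is a probability distribution. It is a personalized PageRank vector, namely the law of the endpoint of a random walk from $z$ that crosses each incident edge $e$ at rate $w_e$ and stops at $v$ at rate $\mu_v$. The second choice shows that $g_z$ varies little across edges.

**Lemma 5.1.** *For every $z$, we have $\sum_ec_e|\nabla_eg_z|\le\sqrt\lambda$.*

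*Proof.* Write $g=g_z$ and take $y=\ln g$ in (4). By Jensen's inequality and $\mu_zg(z)\le1$,
$$\sum_ew_e\,\nabla_eg\,\nabla_e\ln g=\sum_vp_z(v)\ln\frac{g(z)}{g(v)}\le\ln\sum_v\mu_v\,g(z)\le\ln\frac{\mu(V_H)}{\mu_z}\le\ln(2k^2U)\le\lambda .$$
For $e=(u,v)$, the mean value theorem gives $\nabla_eg\,\nabla_e\ln g\ge(\nabla_eg)^2/(g(u)+g(v))$. Also $c_e^2=w_e\cdot c_e\ell_e/k$. By Cauchy–Schwarz,
$$\Big(\sum_ec_e|\nabla_eg|\Big)^2\le\sum_{e=(u,v)}\frac{w_e(\nabla_eg)^2}{g(u)+g(v)}\ \cdot\sum_{e=(u,v)}\frac{c_e\ell_e}{k}\big(g(u)+g(v)\big)\le\lambda\sum_v\mu_vg(v)=\lambda.\qquad\square$$

Call a vector $\nu$ on $V_H$ *admissible* if $0\le\nu\le\mu$ and $k\nu$ is integral. The vectors $\mu$ and $\deg_F/k$, for $F\subseteq E_H$, are admissible. For admissible $\nu$, define
$$d_\nu(u,v)=\sum_z\nu_z\,|g_z(u)-g_z(v)|,$$
and write $d_\nu(e)$ when $e=(u,v)$. The symmetry of $g$ gives
$$d_\nu(u,v)\le d_\mu(u,v)=\|p_u-p_v\|_1\le2.\tag{5}$$

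The third choice of $y$ relates these distances to a cut. Given $S\subseteq V_H$, call a vertex $z$ *loose* if $p_z$ puts mass at least $1/4$ on the side of the cut $(S,V_H\setminus S)$ that does not contain $z$.

**Lemma 5.2.** *Let $X$ be the set of loose vertices for $S$.*

*(i) If $u\in S$ and $v\notin S$ are both outside $X$, then $d_\mu(u,v)>1$.*

*(ii) For every admissible $\nu$,*
$$\nu(X)\le4k\sum_{e\in\partial S}\frac{c_e\,d_\nu(e)}{\ell_e}.$$

*Proof.* In (i), we have $p_u(S)>3/4$ and $p_v(S)<1/4$. Hence $\|p_u-p_v\|_1\ge2(p_u(S)-p_v(S))>1$.

For (ii), let $z\in X$, and let $y$ be the indicator vector of the side that does not contain $z$. Then $y(z)=0$, so (4) yields
$$\frac14\le\sum_vp_z(v)y(v)\le\sum_{e\in\partial S}w_e|\nabla_eg_z|.$$
Multiply by $4\nu_z$ and sum over $z\in X$. $\square$

### 5.2 Hashing the Vectors

The algorithm never computes the vectors $g_z$ or the distances $d_\nu$. It only uses the following procedure.

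> **Algorithm 1: Cut$(\nu)$**, for admissible $\nu$.
>
> 1. Each vertex $z$ draws an independent standard Cauchy variable $\xi_z$. One further independent value $\theta$, uniform in $[0,1)$, is broadcast.
> 2. Solve $Ax=h$, where $h(z)=\nu_z\xi_z$.
> 3. Give each vertex $v$ the label $\lfloor x(v)+\theta\rfloor$. Return the set of edges whose endpoints have different labels.

A standard Cauchy variable $\xi$ has density $1/(\pi(1+\xi^2))$. It satisfies $\Pr[|\xi|\ge1]=1/2$ and $\Pr[|\xi|>a]\le1/a$ for $a>0$. It is also *stable*: for independent copies $\xi_z$ and reals $a_z$, the sum $\sum_za_z\xi_z$ is distributed as $(\sum_z|a_z|)\,\xi$.

**Lemma 5.3.** *In* Cut$(\nu)$:

*(i) any two vertices $u,v$ receive different labels with probability at least $\frac12\min\{1,d_\nu(u,v)\}\ge\frac14d_\nu(u,v)$;*

*(ii) the returned edges have expected total capacity at most $\lambda^2\nu(V_H)$.*

*Proof.* Let $d=d_\nu(u,v)$. Since $x=\sum_z\nu_z\xi_zg_z$, the difference $x(u)-x(v)$ is distributed as $d\xi$. Averaging over $\theta$, the labels differ with probability $\mathbb E\min\{1,d|\xi|\}$. Part (i) follows from $\Pr[|\xi|\ge1]=1/2$ and $d\le2$.

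For (ii), note that
$$\mathbb E\min\{1,d|\xi|\}=\int_0^1\Pr[d|\xi|>a]\,\mathrm da\le\int_0^1\min\{1,d/a\}\,\mathrm da\le\exp(-\lambda)+\lambda d .$$
Lemma 5.1 gives $\sum_ec_ed_\nu(e)\le\sqrt\lambda\,\nu(V_H)$. The expected capacity is therefore at most $U\exp(-\lambda)+\lambda^{3/2}\nu(V_H)$. If $\nu\ne0$, then $U\exp(-\lambda)\le1/k\le\nu(V_H)$ by (2), and the claim follows. If $\nu=0$, no edge is returned. $\square$

**Distributed Implementation.** The next lemma allows us to analyze Cut as if it used exact real numbers.

**Lemma 5.4.** *The exact output of* Cut$(\nu)$ *can be computed w.h.p. in $\tilde O(k^2(D+\sqrt n))$ rounds.*

*Proof.* Let $\delta$ be a sufficiently small inverse polynomial in $n$. Except with probability $O(n\delta)$, all $|\xi_z|$ are at most $1/\delta$, and no $x(v)+\theta$ lies within $2\delta$ of an integer. The latter holds because $\theta$ is uniform and independent of $x$. In this event it suffices to know $\theta$ and each $x(v)$ to within $\delta$. Moreover, $|x(v)|\le\sum_zp_v(z)|\xi_z|\le1/\delta$.

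Generate $\xi_z$ as the tangent of a uniform angle in $(-\pi/2,\pi/2)$. As $|\xi_z|\le1/\delta$, the first $O(\log n)$ random bits of the angle determine $\xi_z$ to any required inverse polynomial accuracy.

Starting from $0$, perform step (3) $O(k^2\log n)$ times, each time with additive error at most $\delta/(2k^2+2)$. Numbers of $O(\log n)$ bits suffice for this, since all terms are polynomially bounded and the denominators are at least $1/k$. Each step shrinks earlier errors by a factor $1-1/(k^2+1)$. So the rounding errors add up to at most $\delta/2$, and the initial error falls below $\delta/2$. Each step takes one exchange and $O(1)$ aggregations, and Lemma 4.1 gives the bound. $\square$

## 6 Distributed Construction of the Contracted Graph

By Lemmas 5.2 and 5.3, a few calls of Cut$(\mu)$ remove little capacity and separate the two sides of any cut $S$, except for loose vertices. We can then turn $S$ into a union of clusters by moving only loose vertices. The danger is that many removed edges touch loose vertices, so that the move increases the capacity of the cut.

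Lemma 5.2(ii) charges this increase to the edges $e\in\partial S$, at a rate proportional to $d_\nu(e)/\ell_e$, where $k\nu$ is the degree vector of the removed edges. The call Cut$(\nu)$ returns $e$ with probability at least $d_\nu(e)/4$. If we lengthen the edges it returns and try again, the expected charges to each edge are therefore bounded by a harmonic sum.

> **Algorithm 2: Contract$(H)$.** If $H$ has one vertex, return $H$. Otherwise:
>
> 1. Set $\ell_e=1$ for all $e\in E_H$. Let $T=\lfloor k^2/(4\lambda^5)\rfloor$, and broadcast a uniformly random $\tau\in\{1,\dots,T\}$.
> 2. For $i=1,\dots,\tau$, with $w$ and $\mu$ defined by the current lengths:
>    - let $F_i$ be the union of $\lambda$ independent calls of Cut$(\mu)$;
>    - let $F_i'=\mathrm{Cut}(\deg_{F_i}/k)$;
>    - increase $\ell_e$ by $1$ for every $e\in F_i'$.
> 3. Return the graph $H'$ obtained by contracting all edges outside $F_\tau$.

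*Proof of Theorem 3.1.* If $H$ has one vertex, take $S'=S$. Otherwise, all lengths in use are at most $T\le k^2$, so Section 5 applies. There are $\tilde O(k^2)$ calls of Cut, and the round bound follows from Lemmas 4.1 and 5.4.

For the analysis, let the loop run for all $T$ iterations and draw $\tau$ independently afterwards. Let $\ell^i$ be the lengths at the start of iteration $i$, and let $X_i$ be the set of loose vertices for $S$ under these lengths.

**The remaining capacity.** Put $M_i=\sum_ec_e\ell^i_e$. Then $M_1=c(E_H)$ and $M_{i+1}=M_i+c(F_i')$, and in iteration $i$ we have $\mu(V_H)=2M_i/k$. Lemma 5.3(ii) gives
$$\mathbb E\,c(F_i)\le\frac{2\lambda^3}{k}\,\mathbb EM_i,\qquad\mathbb E\,c(F_i')\le\frac{2\lambda^2}{k}\,\mathbb E\,c(F_i)\le\frac{\mathbb EM_i}{T}.$$
Hence $\mathbb EM_i\le(1+1/T)^Tc(E_H)\le3c(E_H)$ for all $i\le T$, and
$$\mathbb E\,c(F_\tau)\le6\lambda^3c(E_H)/k.\tag{6}$$

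**The capacity at loose vertices.** Condition on $\ell^i$ and $F_i$. Lemmas 5.2(ii) and 5.3(i), with $\nu=\deg_{F_i}/k$, give
$$\deg_{F_i}(X_i)\le16k^2\sum_{e\in\partial S}c_e\,\frac{\Pr[e\in F_i'\mid\ell^i,F_i]}{\ell^i_e}.$$
The length of $e$ grows by one whenever $e\in F'_i$. So in every execution,
$$\sum_{i=1}^T\frac{\mathbf 1[e\in F_i']}{\ell_e^i}\le1+\frac12+\dots+\frac1T\le\lambda .$$
Take expectations and average over $i$. Since $T\ge k^2/(8\lambda^5)$, we obtain
$$\mathbb E\deg_{F_\tau}(X_\tau)\le\frac{16k^2\lambda}{T}\,c(\partial S)\le128\lambda^6c(\partial S).\tag{7}$$

**The good event.** With probability $1-O(1/\lambda)$, the following three statements hold.

1. $c(F_\tau)\le\lambda^4c(E_H)/k$.
2. $c(\partial S)+\deg_{F_\tau}(X_\tau)\le\lambda^7c(\partial S)$.
3. Under the lengths $\ell^\tau$, any $u,v\in V_H$ in the same cluster of $H'$ satisfy $d_\mu(u,v)\le1$.

The first two follow from (6), (7), and Markov's inequality. For the third, vertices in the same cluster received equal labels in each of the $\lambda$ calls that define $F_\tau$. By Lemma 5.3(i), the probability that this happens for some pair with $d_\mu(u,v)>1$ is at most $n^22^{-\lambda}\le1/\lambda$.

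Assume all three statements. The first gives (a), because $E_{H'}\subseteq F_\tau$ and $k\ge\lambda^8$.

**The new cut.** Let $S'$ be the union of the clusters of $H'$ that meet $S\setminus X_\tau$. Then $S\setminus S'\subseteq X_\tau$ by definition, and $S'\setminus S\subseteq X_\tau$ by statement 3 and Lemma 5.2(i). Lemma 5.2(ii) with $\nu=\deg_H/k$, together with (5) and $\ell_e\ge1$, gives
$$\deg_H(S\triangle S')\le\deg_H(X_\tau)\le8k^2c(\partial S).$$
Finally, every edge of $\partial S'\setminus\partial S$ lies in $F_\tau$ and has an endpoint in $S\triangle S'\subseteq X_\tau$. By statement 2, $c(\partial S')\le\lambda^7c(\partial S)$. This proves (b). $\square$

## 7 The High-Level Algorithm

If $\varepsilon<1/n$, we collect the graph at one node and solve the problem exactly in $O(n^2)=O(\varepsilon^{-2})$ rounds. Otherwise, replace $\varepsilon$ by $1/\lceil3/\varepsilon\rceil$. Now $1/\varepsilon$ is an integer between $3$ and $3n$, and a $(1+3\varepsilon)$-approximation suffices.

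Construct the family $\mathcal C$ of Lemma 3.3, which takes $\tilde O(k^4(D+\sqrt n))$ rounds. It consists of the clusters of $O(L\log n)$ cluster graphs. Assume from now on that it is an $\alpha$-congestion approximator with $\alpha=\gamma^2=k^{O(1)}$, as is the case w.h.p. The rest of the algorithm is deterministic.

### 7.1 Algorithm AlmostRoute: Multiplicative Weights

Let $R$ be the list of the vectors $\pm\mathbf 1_C/c(\partial C)$, with one pair for each cluster $C\neq V$ of each of these cluster graphs. Then $|R|=\tilde O(n)$ and $\|b\|_{\mathcal C}=\max_{r\in R}\langle r,b\rangle$. Put $\eta=\varepsilon/(6\alpha)$ and $I=\lceil\eta^{-2}\ln|R|\rceil$.

> **Algorithm 3: AlmostRoute$(b)$.** Set $y_r=0$ for all $r\in R$. Repeat $I$ times:
>
> 1. Compute the node potentials $\phi=\sum_{r}\exp(\eta y_r)\,r$.
> 2. Set $f_e=c_e\operatorname{sgn}(\nabla_e\phi)$ for every edge $e$.
> 3. Increase each $y_r$ by $\langle r,b-Bf\rangle$.
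>
> Return the average $\bar f$ of the $I$ flows.

The returned flow always has congestion at most $1$.

**Lemma 7.1.** *If $\operatorname{opt}(b)\le1$, then $\operatorname{opt}(b-B\bar f)\le\varepsilon$, and all weights $\exp(\eta y_r)$ remain at most $2|R|^6$. This holds even if Step 2 uses potentials with additive error up to $\eta/(4U)$.*

*Proof.* Write $b=Bf^*$ with $|f_e^*|\le c_e$ for all $e$. In every iteration,
$$\langle\phi,b-Bf\rangle=\sum_e(f_e^*-f_e)\nabla_e\phi\le\eta .$$
Indeed, the term of $e$ is nonpositive if the correct sign was used. Otherwise $|\nabla_e\phi|\le\eta/(2U)$, and the term is at most $\eta c_e/U$.

Let $\Phi=\sum_r\exp(\eta y_r)$. We have $\Phi\ge1$ because the vectors of $R$ come in opposite pairs. Since $f^*-f$ has congestion at most $2$, each $y_r$ changes by at most $2$ per iteration. As $\exp(a)\le1+a+a^2$ for $|a|\le1$, one iteration changes $\Phi$ to at most
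$$\Phi+\eta\langle\phi,b-Bf\rangle+4\eta^2\Phi\le(1+5\eta^2)\Phi .$$
So $\Phi\le|R|\exp(5\eta^2I)$ throughout. By the choice of $I$, this is at most $2|R|^6$ and also at most $\exp(6\eta^2I)$. At the end, therefore, $\langle r,b-B\bar f\rangle=y_r/I\le6\eta$ for all $r$. Hence $\operatorname{opt}(b-B\bar f)\le6\eta\alpha=\varepsilon$. $\square$

### 7.2 From AlmostRoute to a Maximum Flow

> **Algorithm 4: Route$(b)$.**
>
> 1. Set $b_0=b$. For $j=0,\dots,\lambda$, let $f_j=\mathrm{AlmostRoute}(b_j)$ and $b_{j+1}=(b_j-Bf_j)/\varepsilon$.
> 2. Let $f_{\lambda+1}$ be the unique flow on the BFS tree with $Bf_{\lambda+1}=b_{\lambda+1}$.
> 3. Return $f=\sum_{j=0}^{\lambda+1}\varepsilon^jf_j$.

*Proof of Theorem 1.1.* The output of Route always satisfies $Bf=b$, by telescoping. Suppose that $\operatorname{opt}(b)\le1$. Then Lemma 7.1 gives $\operatorname{opt}(b_j)\le1$ for all $j$. In $f_{\lambda+1}$, the tree edge above a subtree $S$ carries $|b_{\lambda+1}(S)|\le c(\partial S)\le U$ units. Since $\varepsilon^\lambda U\le1$ by (2), the congestion of $f$ is at most
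$$\frac1{1-\varepsilon}+\varepsilon^{\lambda+1}U\le1+3\varepsilon .$$

**Finding the value.** Call an integer $\sigma\ge0$ *accepted* if Route$(\sigma(\mathbf 1_t-\mathbf 1_s))$ has congestion at most $1+3\varepsilon$. Every $\sigma\le\sigma^*$ is accepted, and $\sigma^*\le U$ is an integer by (1). Run a binary search that starts from $0$ and $U+1$ and keeps an accepted lower end and an upper end greater than $\sigma^*$. After $O(\log n)$ calls of Route, the two ends are consecutive, so the lower end is at least $\sigma^*$. Its flow, divided by $1+3\varepsilon$, is feasible and has value at least $\sigma^*/(1+3\varepsilon)$.

**Message sizes.** All entries of the $f_j$ and $b_j$, and all numbers $c(\partial C)\,y_r$ for $r=\pm\mathbf 1_C/c(\partial C)$, are integer multiples of $1/I$. Their absolute values are at most $\varepsilon^{-\lambda-1}\operatorname{poly}(n)$. We store them exactly with $O(\log^2n)$ bits, so the output conserves flow exactly. Only the weights and potentials are rounded. We cap the weights at $2|R|^6$, which by Lemma 7.1 has no effect when $\sigma\le\sigma^*$. Then $O(\log n)$ bits give the accuracy that the lemma requires.

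**Round complexity.** One aggregation per cluster graph tells the nodes of each cluster $C$ the value $c(\partial C)$. In each iteration of AlmostRoute, one more aggregation per cluster graph tells them $(b-Bf)(C)$. Thus each node $v$ knows $y_r$ for all $r$ with $r(v)\ne0$. It computes $\phi(v)$ and sends it to its neighbors, which determines the next flow on its edges. By Lemma 4.1, an iteration takes $\tilde O(D+\sqrt n)$ rounds.

Routing on the BFS tree and testing acceptance take $\tilde O(D)$ rounds per call of Route. There are $O(I\log^2n)=\tilde O(\alpha^2\varepsilon^{-2})$ iterations in total. Including the construction of $\mathcal C$, the number of rounds is
$$\tilde O\big((k^4+\alpha^2\varepsilon^{-2})(D+\sqrt n)\big)=(D+\sqrt n)\cdot2^{O(\sqrt{\log n\log\log n})}\cdot\varepsilon^{-2}.\qquad\square$$
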